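# Measurement induced quantum-classical transition for all times and at any transparency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanical system in a non-convex potential, monitored by a voltage-biased point contact at zero temperature, is treated directly from the Hamiltonian, with no Born, Markov or Gaussian approximation. It is proved that smooth observables follow classical Langevin dynamics at the temperature $eV/2$. The error is of order $\hbar$, up to logarithms, uniformly in time and in the number and transparency of the channels. This order is shown to be optimal. Multi-time correlation functions become classical as well.

---

An isolated quantum system is guaranteed to follow its classical counterpart only for a limited time. If the motion is unstable, that time grows only logarithmically as $\hbar\to0$. Contact with an environment is expected to lift this restriction. For Lindblad equations the correspondence has been proved up to times that are a negative power of $\hbar$ [1–3], but there the Markov property is assumed from the start. Rigorous derivations from a Hamiltonian have dealt with a thermal bath of oscillators, acting on a harmonic system [4] or on an anharmonic system in the canonical ensemble [5].

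A detector is a different kind of environment, since it can be at zero temperature and far from equilibrium. Mozyrsky and Martin [6] considered an oscillator that modulates a tunnel junction. To lowest order in tunneling and at large bias, they obtained the Caldeira-Leggett equation [7] with effective temperature $eV/2$. For a harmonic oscillator this was extended to arbitrary bias [8–10]. Arbitrary transparency was treated to lowest order in the electromechanical coupling [11], and by an adiabatic expansion that takes the coordinate to be classical [12]. These calculations identify the damping and the temperature. They do not bound the neglected terms, which act for an unlimited time on a possibly unstable motion.

Here we prove the transition, with error bounds, for the full Hamiltonian. We find that (1) expectation values obey the classical Langevin equation at temperature $eV/2$ with an error that does not grow with time, for multi-well and chaotic systems and even for a single channel; (2) the error is of order $\hbar$ up to logarithms, and this order cannot be improved; and (3) time-ordered correlation functions approach those of the classical Markov process. The mechanism is Pauli blocking. Slowly modulated tunneling against the bias nearly annihilates the electronic state, and this turns the current algebra of the leads into an Itô calculus.

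We set $e$, $k_B$ and the mass to unity, but keep $\hbar$. The mechanical system has coordinates $x\in\mathbb R^d$ and potential $U=\frac12x\cdot Kx+W(x)$. Here $K>0$, and $W$ is bounded together with all its derivatives, but need not be small.

The contact has $N$ channels, each described in the wide-band limit by a chiral field $\psi_n=(\psi_{nL},\psi_{nR})$. Position in a channel is measured by the time of flight $u$ to the contact. Incoming electrons are at $u>0$, and the free Hamiltonian $H_{\rm el}$ generates $\psi(u,t)=\psi(u+t)$. With Pauli matrices acting on the lead index, the currents $J^a_n(f)=\int f\,\psi_n^\dagger\sigma^a\psi_n\,du$ satisfy

$$[J^a_n(f),J^b_m(g)]=\delta_{nm}\Big(2i\epsilon_{abc}J^c_n(fg)+\frac i\pi\delta_{ab}\int fg'\Big).\tag{1}$$

The Hamiltonian is

$$H=\frac{p^2}2+U(x)+H_{\rm el}+\hbar\sum_n\Big[\theta_n(x)J^1_n(v)+\frac{\theta_n(x)^2}{2\pi}\int v^2\Big],\qquad\theta_n=\theta_n^0+\kappa_n\cdot x.\tag{2}$$

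The barrier profile is $v(u)=v_0(u/t_c)/t_c$, where $v_0\ge0$ is smooth, has unit integral and is supported in $[-1,0]$. The transit time $t_c\le\hbar$ serves as the ultraviolet cutoff. The last term in Eq. (2) cancels the static polarization energy, so that $U$ is the observed potential.

At fixed $x$, channel $n$ transmits with probability $\sin^2\theta_n(x)$. The junction of Ref. [6], with hopping amplitude $\Omega_0+Cx$, corresponds to small $\theta_n$ with $\sum\theta_n^2=2\pi\eta(\Omega_0+Cx)^2$, where $\eta=2\pi\rho_L\rho_R$ is fixed by the densities of states.

The constants $\theta^0_n$ disappear on passing to the scattering states of the static barrier. The required rotation of $\psi_n$ is about axis 1 and is trivial for $u>0$. It shifts $J_n^1(u)$ by $-\theta_n^0v(u)/\pi$, which cancels the cross term in $\theta_n^2$. We therefore put $\theta_n^0=0$.

The initial state is $\Psi=\psi_0\otimes|0\rangle$, where $|0\rangle$ has the left and right scattering states filled up to $\pm V/2$, with $V>0$. We require only that $\|x\psi_0\|$ and $\|p\psi_0\|$ stay bounded as $\hbar\to0$. Mixed states are included by purification. For $W=0$ the Heisenberg equations of $x$, $p$ and $J^1$ are linear, and $W$ is a bounded perturbation. We compute with Schwartz functions $\psi_0$ and extend the bounds by density.

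We take $\hbar\to0$ at fixed $V$, $U$ and friction matrix

$$\Gamma=\frac\hbar{2\pi}\sum_n\kappa_n\kappa_n^{\mathsf T}>0.\tag{3}$$

Thus $eV$ is large compared with the mechanical quanta, and $U$ varies on the scale of the thermal motion. The quantum dynamics will be compared with the process $z_t=(X_t,Q_t)$,

$$dX=Q\,dt,\qquad dQ=-[\nabla U(X)+\Gamma Q]\,dt+\sqrt{2T\Gamma}\,d\beta,\qquad T=V/2,\tag{4}$$

where $\beta$ is Brownian motion. Its generator is $L=L_0+T\Gamma:\partial_p^2$, with $L_0=p\cdot\partial_x-(\nabla U+\Gamma p)\cdot\partial_p$. The error will be measured by

$$\tau=\hbar\,[\ln^3(1/\hbar)+\ln(1/t_c)],\tag{5}$$

which we may assume to be small.

Observables are real functions $a(x,p)$, bounded with all derivatives. Constants in $\lesssim$ and $O(\cdot)$ may depend on $d,U,V,\Gamma,v_0$, on the bound for $\psi_0$, and on finitely many derivatives of the observables. They never depend on $\hbar$, $N$, $\kappa_n$, $t_c$ or time. We write $O_\Psi(\epsilon)$ for an operator $R$ with $\|R\Psi\|\lesssim\epsilon$, and call a quantity negligible if it is $O(\hbar^k)$ for every $k$.

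We first need to know that the classical process forgets its initial condition. There is a $\lambda>0$ such that

$$|e^{tL}a(z)-e^{tL}a(z')|\lesssim e^{-\lambda t}(1+|z-z'|),\qquad\|\partial^\alpha e^{tL}a\|_\infty\lesssim e^{-\lambda t}\quad(|\alpha|\ge1).\tag{6}$$

To see this, let $M$ be the linear part of the drift in Eq. (4). Since $K,\Gamma>0$, the matrix $e^{tM}$ decays exponentially. Since $\nabla W$ is bounded, $z_t-e^{tM}z_0$ has a second moment bounded uniformly in $t$ and $z_0$.

Given a displacement $y$, let $q(s)$ be the cubic with $(q,\dot q)=y$ at $s=0$ and $(q,\dot q)=0$ at $s=1$. The path $X+q$ starts at $z+y$, ends at $z_1$, and solves Eq. (4) with $d\beta$ replaced by $d\beta+k_y\,ds$, where

$$k_y=(2T\Gamma)^{-1/2}\,[\ddot q+\Gamma\dot q+\nabla U(X+q)-\nabla U(X)].$$

By Girsanov's theorem,

$$e^Lg(z+y)=\mathbb E_z\Big[g(z_1)\exp\Big(-\int_0^1k_y\cdot d\beta-\frac12\int_0^1|k_y|^2ds\Big)\Big].\tag{7}$$

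Since $|k_y|\lesssim|y|$, the relative entropy of the two laws at time 1 is $O(|y|^2)$. Their overlap is therefore at least $\frac12e^{-C|y|^2}$, uniformly in $z$.

Choose $t_*\ge1$ with $\|e^{t_*M}\|\le\frac12$, and couple the two laws at time $t_*$ maximally. The new separation $y'$ obeys $\mathbb E|y'|\le|y|/2+C_0$. If $|y|\le4C_0$, it vanishes with probability at least some $\delta>0$. Hence the distance $\mathbf 1_{y\ne0}(1+\delta|y|/2C_0)$ contracts in the mean by a fixed factor, as in Harris' theorem [13]. This proves the first bound in Eq. (6).

For the second bound and $t\ge1$, apply Eq. (7) to $g=e^{(t-1)L}a$ minus its value at $e^Mz$, and differentiate at $y=0$. All $y$-derivatives of $k_y$ are bounded, so the resulting weights are bounded in $L^2$, and the first bound gives the claim. For $t\le1$, differentiate the flow of Eq. (4).

We next collect the properties of the biased Fermi sea. Put $\nu=V/\hbar$ and $J^\pm=(J^1\pm iJ^2)/2$. The mean of $J^3(f)$ is $(\nu/2\pi)\int f$, and we call its fluctuating part $\delta J^3(f)$. Counting electron-hole pairs gives, for real $f$,

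$$\|J^\pm(f)|0\rangle\|^2=\int\frac{d\omega}{4\pi^2}(\omega\mp\nu)_+|\hat f|^2,\qquad\|\delta J^3(f)|0\rangle\|^2=\int\frac{d\omega}{4\pi^2}|\omega||\hat f|^2.\tag{8}$$

Let $c_n=\hbar\kappa_n$, so that $\sum|c_n|^2\lesssim\hbar$, and write $\mathbf J^a=\sum c_nJ_n^a$. Then

$$\|\mathbf J^1(f)\Psi\|^2\lesssim\|f\|_2^2+\hbar\int|\omega||\hat f|^2d\omega\lesssim\|f\|_2^2+\hbar\|f\|_2\|f'\|_2.\tag{9}$$

We also use the standard bound [14] for a Hermitian normal-ordered bilinear $S$ with one-particle operator $S_1$. If $\Phi$ contains at most one electron-hole pair, then

$$\|S\Phi\|\lesssim(\|S|0\rangle\|+\|S_1\|)\,\|\Phi\|.\tag{10}$$

We now derive an exact operator version of Eq. (4). As is familiar from bosonization [15], the equations for $J^1$ close. From Eqs. (1) and (2),

$$\frac d{dt}\mathbf J^1(f)=-\mathbf J^1(f')-2\Gamma x\int vf',\qquad\dot p=-\nabla U-\mathbf J^1(v)-2\Gamma x\int v^2.\tag{11}$$

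The force in Eq. (11) fluctuates on the short scale $t_c$. We trade it for a smoother force evaluated upstream. Let $w(u)=w_0(u/\tau)/\tau$, where $w_0$ has unit integral, is proportional to $\exp\{-1/[(y-\frac13)(\frac23-y)]\}$ for $\frac13<y<\frac23$, and vanishes elsewhere. The function $F(u)=\int_{-\infty}^u(v-w)$ is supported in $[-t_c,\tau]$, and $\int vF=\int wF=\frac12$. Define

$$\zeta=\mathbf J^1(F)+\Gamma x,\qquad P=p-\zeta,\qquad\xi=-\mathbf J^1(w).$$

Equation (11) becomes

$$\dot x=P+\zeta,\qquad\dot P=-\nabla U-\Gamma P+\xi-\Gamma\zeta.\tag{12}$$

The pair $(x,P)$ is exactly canonical. Both $\zeta$ and $\xi$ commute with $x$, and

$$[\zeta_i,P_j]=i\hbar\Gamma_{ij},\qquad[\xi_i,P_j]=-2i\hbar\Gamma_{ij}\int w^2=O(\hbar/\tau).$$

Write $f^s(u)=f(u-s)$. A current supported in $u\ge0$ has not yet reached the contact, so $J^a(f)$ at time $s$ equals $J^a(f^s)$ at time zero. Equations (8)–(10) therefore apply to such currents at all times.

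For $\zeta$, integration of Eq. (11) gives

$$\zeta(s)=\zeta^0(s)+2\Gamma\Big[\varphi(s)x(0)+\int_0^s\varphi(s-s')p(s')\,ds'\Big].\tag{13}$$

Here $\zeta^0(s)$ is the time-zero operator $\mathbf J^1(F^s)$. The kernel $\varphi(r)=\int vF^r$ lies in $[0,\frac12]$ and vanishes for $r\ge t_c$. Since $|\hat F|\lesssim\min(\tau,|\omega|^{-1},t_c^{-1}\omega^{-2})$, Eqs. (5) and (9) give $\zeta^0=O_\Psi(\tau^{1/2})$. They also give $\xi=O_\Psi(\tau^{-1/2})$.

Solve Eq. (12) by variation of constants with $e^{tM}$. The force $\nabla W$ is bounded. The noise enters as $\mathbf J^1(f)$ with $\|f\|_2\lesssim1$ and $\|f'\|_2\lesssim\tau^{-1/2}$, so it contributes $O_\Psi(1)$. Together with Eq. (13), this yields $\sup_{s\le t}\|p(s)\Psi\|\lesssim1+t_c\sup_{s\le t}\|p(s)\Psi\|$. As $t_c$ is small, for all $s$ we have

$$\|p(s)\Psi\|\lesssim1,\qquad\|\zeta(s)\Psi\|\lesssim\tau^{1/2}+\mathbf 1_{s<t_c}.\tag{14}$$

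The bias enters through the splitting $\xi=-A-A^\dagger$, with $A=\mathbf J^+(w)$. This operator moves an electron into the lead with the higher chemical potential, which requires a frequency above $\nu$. The function $w_0$ is of Gevrey class 2, so $|\hat w(\omega)|\lesssim e^{-c\sqrt{\tau|\omega|}}$. Since $\tau\nu\ge V\ln^3(1/\hbar)$, Eq. (8) shows that

$$\|A(s)\Psi\|\ \text{ is negligible, uniformly in }s.\tag{15}$$

The same holds if $w$ is multiplied by a polynomial in $F$. Thus $A$ behaves like the annihilation operator of quantum white noise [16,17]. However, its commutator with $A^\dagger$ is an operator, whose fluctuations must be controlled.

Let $\mathrm{Op}(g)$ and $B[g]$ be the Weyl quantizations of $g$ in the pairs $(x,p)$ and $(x,P)$, respectively. We use three facts of Weyl calculus [18], each with a constant given by finitely many derivatives of the symbols:

- The operator norms of $\mathrm{Op}(g)$ and $B[g]$ are bounded.
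- In norm, $\mathrm{Op}(g)\mathrm{Op}(g')=\mathrm{Op}(gg')+O(\hbar)$.
- In norm, $(i/\hbar)[W,B[g]]=-B[\nabla W\cdot\partial_pg]+O(\hbar^2)$.

Identities linear in $g$ can be checked on $E=e^{i(k\cdot x+l\cdot P)}$. Apart from $\nabla W$, every term in Eq. (12) has a c-number commutator with the exponent of $E$. Consequently, with $D=\partial_x-\Gamma\partial_p$ and vector indices contracted,

$$\frac d{dt}B[g]=B[L_0g]+\tfrac12\{\zeta,B[Dg]\}+\tfrac12\{\xi,B[\partial_pg]\}+O(\hbar^2).\tag{16}$$

To evaluate the noise term, note that $E$ contains the electrons only through $e^{-il\cdot\mathbf J^1(F)}$. By Eq. (1), it rotates the currents of channel $n$ about axis 1. With $f=(l\cdot c_n)F$,

$$\begin{aligned}J^2(h)E&=E\,[J^2(h\cos2f)-J^3(h\sin2f)],\\J^3(h)E&=E\,[J^3(h\cos2f)+J^2(h\sin2f)].\end{aligned}\tag{17}$$

It follows that

$$[J^2(w),E]+\{J^3(wf),E\}=E\,[J^2(wr_2)+J^3(wr_3)],$$

where $r_2=\cos2f-1+f\sin2f$ and $r_3=f+f\cos2f-\sin2f$ are both $O(f^3)$.

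On a general symbol, $f$ acts as $-iF(u)c_n\cdot\partial_p$, and $e^{i\mu f}$ acts as a shift of $p$ by $\mu F(u)c_n$. By Taylor's formula, the right-hand side then takes the form $\sum_{a=2,3}\int w(u)R_a(u)J^a(u)\,du$, with operator norms $\tau^j\|\partial_u^jR_a\|\lesssim|c_n|^3$.

Expand $\tau wR_a$ in a Fourier series on $[0,\tau]$. Its $j$th coefficient has norm $\lesssim|c_n|^3(1+|j|)^{-3}$. Let $\chi$ be a cutoff on the scale $\tau$, supported in $[0,\tau]$ and equal to 1 on the support of $w$. By Eq. (8),

$$\tau^{-1}\|J^a(\chi e^{2\pi iju/\tau})\Psi\|\lesssim(1+|j|)\times\begin{cases}(\hbar\tau)^{-1/2},&a=2,\\\hbar^{-1},&a=3.\end{cases}$$

The remainder is therefore $O_\Psi(|c_n|^3/\hbar)$. The same argument, applied to the second line of Eq. (17), gives

$$\|[J_n^3(wF),B[g]]\Psi\|\lesssim|c_n|^2/\hbar+|c_n|(\hbar\tau)^{-1/2}\lesssim\tau^{-1/2}.$$

Now multiply by $c_n$ and sum over the channels, using $\sum|c_n|^4\lesssim\hbar^2$. The mean of $J^3$ contributes $\sum c_nc_n^{\mathsf T}(\nu/2\pi)\int wF=V\Gamma/2$, which is the origin of the temperature. We obtain

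$$-\tfrac i2[\mathbf J^2(w),B[g]]=T\Gamma B[\partial_pg]+\tfrac12\{Y,B[\partial_pg]\}+O_\Psi(\hbar).\tag{18}$$

Here $Y=Y(wF)$, where $Y(h)=\sum c_nc_n^{\mathsf T}\delta J_n^3(h)$. It satisfies $Y=O_\Psi(\hbar/\tau)$ and $[Y,B[g]]=O_\Psi(\hbar\tau^{-1/2})$.

The commutator in Eq. (18) is the one that appears in the identity

$$\tfrac12\{\xi,B\}=-A^\dagger B-BA-\tfrac i2[\mathbf J^2(w),B].\tag{19}$$

Equations (15), (18) and (19), together with $[\xi,B[g]]=O(\hbar/\tau)$, imply

$$|\mathrm{Re}\langle\xi B[g]\rangle|\lesssim1,\qquad[A^\dagger,B[g]]=O_\Psi(1).\tag{20}$$

As in Ref. [5], we now follow a solution of the backward equation along the microscopic dynamics. Fix $t$, put $a_s=e^{(t-s)L}a$, and evaluate all operators at time $s$. In Eqs. (16), (18) and (19), the classical generator cancels against $\partial_sa_s$, leaving

$$\frac d{ds}B[a_s]=-A^\dagger B[\partial_pa_s]-B[\partial_pa_s]A+\tfrac12\{\zeta,B[Da_s]\}+\tfrac12\{Y,B[\partial_p^2a_s]\}+O_\Psi(\hbar).\tag{21}$$

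Every term, including the remainder, contains a derivative of $a_s$. By Eq. (6), every estimate below thus carries a factor $e^{-\lambda(t-s)}$. We leave this factor implicit. It makes all integrals over $s$ bounded uniformly in $t$.

If $g_s$ is any derivative of $a_s$, then $(\partial_s+L_0)g_s$ is bounded with all its derivatives, because the derivatives of $U$ of order two and higher are bounded. Equations (14) and (16) then give

$$\frac d{ds}B[g_s]=B[\partial_pg_s]\,\xi+O_\Psi(1)=O_\Psi(\tau^{-1/2}).\tag{22}$$

The first two terms of Eq. (21) have negligible expectation values. The other two are too large to be estimated directly. We integrate them by parts in time, as in the perturbed test function method [19].

Consider first the term with $\zeta$. The bracket in Eq. (13) contributes $O(t_c)$ after integration over $s$. For the free part, write $F=\mu w-G_0'$ with $\mu=\int F\lesssim\tau$. The function $G_0$ is supported in $[-t_c,\tau]$, with $|G_0|\lesssim\tau$ and $|G_0'|\lesssim1$. Then

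$$\zeta^0=-\mu\xi+\dot\Lambda,$$

where the time-zero operator $\Lambda(s)=\mathbf J^1(G_0^s)$ is $O_\Psi(\tau^{3/2})$ by Eq. (9). The part $\mu\xi$ contributes $O(\tau)$ by Eq. (20). After integration by parts, Eq. (22) shows that $\dot\Lambda$ contributes $O(\tau^{3/2}\tau^{-1/2})=O(\tau)$.

For the term with $Y$, fix a smooth function $h_1$, supported in $[1,2]$, with integral $\frac12$. Put $G(u)=\int_0^u(wF-h_1)$. Then

$$Y=Y_1-\dot Y_2,\qquad Y_1=Y(h_1),\quad Y_2=Y(G).\tag{23}$$

We have $|\hat G|\lesssim\min(1,|\omega|^{-1},\tau^{-1}\omega^{-2})$. Set $\ell=\ln^{1/2}(1/\hbar)$. By Eqs. (8) and (10), $Y_1$ and $Y_2$ have norm $O(\hbar\ell)$ on states with at most one pair.

Integrate by parts and use Eq. (22). Up to $O(\hbar\ell)$, only terms of the form $\langle Y_2B\xi\rangle$ remain, and

$$\langle Y_2B\xi\rangle=-\langle Y_2BA\rangle-\langle Y_2[B,A^\dagger]\rangle-\langle AY_2\Psi,B\Psi\rangle.$$

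The first term is negligible, and the second is $O(\hbar\ell)$ by Eq. (20). In the third, $AY_2\Psi=Y_2A\Psi+[A,Y_2]\Psi$. The vector $Y_2A\Psi$ is negligible by Eqs. (10) and (15). The commutator is built from $[J^+(w),J^3(G)]=-2J^+(wG)$. Since $wG=w(1-F^2)/2$, it is also negligible on $\Psi$. As $\hbar\ell\le\tau$, we conclude that

$$\langle B[a](t)\rangle=\langle B[a_0](0)\rangle+O(\tau).\tag{24}$$

Equation (21) also gives a cruder bound against an arbitrary vector $\Phi$. Estimate the $\zeta$ term by Eq. (14), move $Y$ to the left, and use Eqs. (22) and (23). For $0\le t_0\le t$,

$$\begin{aligned}\big|\langle\Phi,\{B[a](t)-B[a_{t_0}](t_0)\}\Psi\rangle\big|\lesssim{}&\tau^{1/2}\|\Phi\|+\tau^{-1/2}\sup_{s\in[t_0,t],\,j=1,2}\|Y_j(s)\Phi\|\\&+\int_{t_0}^te^{-\lambda(t-s)}\|A(s)\Phi\|\,ds.\end{aligned}\tag{25}$$

It remains to return from $P$ to the physical momentum. Let $B_\vartheta[a]$ be the Weyl quantization in the canonical pair $(x,P+\vartheta\zeta)$. Then $\partial_\vartheta B_\vartheta[a]=\frac12\{\zeta,B_\vartheta[\partial_pa]\}$. The second derivative equals $\zeta\cdot B_\vartheta[\partial_p^2a]\,\zeta+O(\hbar^2)$. For $t\ge t_c$, Eq. (14) therefore gives

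$$\mathrm{Op}(a)-B[a]=O_\Psi(\tau^{1/2}),\qquad\langle\mathrm{Op}(a)\rangle-\langle B[a]\rangle=\mathrm{Re}\langle\zeta\cdot B[\partial_pa]\rangle+O(\tau).\tag{26}$$

At time zero, interpolate in the same way between $P$ and $p-\Gamma x$, which differ by $\zeta^0(0)$. The first-order expectation value now vanishes, because $\Psi$ is a product state and $\langle\zeta^0\rangle=0$. With $\bar g(x,p)=g(x,p-\Gamma x)$,

$$B[g](0)-\mathrm{Op}(\bar g)=O_\Psi(\tau^{1/2}),\qquad\langle B[g](0)\rangle=\langle\mathrm{Op}(\bar g)\rangle+O(\tau).\tag{27}$$

We claim that the first-order term in Eq. (26) is also $O(\tau)$. By Eq. (13), we may replace $\zeta$ there by $\zeta^0(t)$. Apply Eq. (25) componentwise to the observable $\partial_pa$, with $t_0=0$ and $\Phi=\zeta^0(t)\Psi$. This is a one-pair state of norm $O(\tau^{1/2})$, so the first two terms on the right are $O(\tau)$.

In the third term, $\zeta^0(t)A(s)\Psi$ is negligible by Eq. (10), and

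$$[A(s),\zeta^0(t)]=\sum_nc_nc_n^{\mathsf T}\Big[J^3_n(w^sF^t)+\frac i{2\pi}\int w^s(F^t)'\Big].$$

This commutator vanishes for $|s-t|>2\tau$. Otherwise, by Eq. (8), its norm on $\Psi$ is $\lesssim\hbar[\nu+\tau^{-1}\ln^{1/2}(1/t_c)]\lesssim1$. Its time integral is thus $O(\tau)$.

Finally, the time-zero term on the left of Eq. (25) is $O(\tau)$. This follows from the first relation in Eq. (27), because $\Phi$ is orthogonal to $\mathrm{Op}(\bar g)\Psi$ for every $g$. The claim is proved.

Let $\mathbb E$ denote the average over the process (4) started from $(x,p-\Gamma x)$, with $(x,p)$ weighted by the Wigner function of $\psi_0$. That is, $\mathbb E\,a(z_t)=\langle\psi_0,\mathrm{Op}(\bar a_0)\psi_0\rangle$. The Wigner function need not be positive. The shift $-\Gamma x$ is the usual initial slip of a product state. Combining Eqs. (24), (26) and (27), we arrive at

$$\boxed{\ \sup_{t\ge t_c}\big|\langle\mathrm{Op}(a)(t)\rangle-\mathbb E\,a(z_t)\big|\lesssim\hbar\,[\ln^3(1/\hbar)+\ln(1/t_c)].\ }\tag{28}$$

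For any fixed number $m$ of observables and all times $t_c\le t_1\le\dots\le t_m$, we also have

$$\boxed{\ \Big|\langle\mathrm{Op}(a^1)(t_1)\cdots\mathrm{Op}(a^m)(t_m)\rangle-\mathbb E\prod_ja^j(z_{t_j})\Big|\lesssim\tau^{1/2}.\ }\tag{29}$$

To prove Eq. (29), let $\Phi$ be the adjoint of the first $m-1$ factors applied to $\Psi$. For $s\ge t_{m-1}$, the incoming operators $A(s)$ and $Y_j(s)$ commute with those bounded factors. Hence $A\Phi$ is negligible and $\|Y_j\Phi\|\lesssim\hbar\ell$. By Eqs. (25) and (26), the last factor can be replaced by $\mathrm{Op}(e^{(t_m-t_{m-1})L}a^m)$ at time $t_{m-1}$, at a cost $O(\tau^{1/2})$. It then merges with the preceding factor, at a cost $O(\hbar)$. The product symbol has uniformly bounded derivatives by Eq. (6). Induction, the Markov property of Eq. (4), and Eq. (28) complete the proof.

Equations (28) and (29) are our main results. They imply that the detector thermalizes the mechanical system:

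$$\Big|\langle\mathrm{Op}(a)(t)\rangle-\frac1{\mathcal Z}\int a\,e^{-[p^2+2U(x)]/V}dx\,dp\Big|\lesssim\tau+e^{-\lambda t},\tag{30}$$

where $\mathcal Z$ normalizes the Gibbs measure at $T=V/2$. Indeed, this measure is invariant under Eq. (4). By Eq. (6), $\bar a_0$ minus the Gibbs average equals $g_0+z\cdot g_1(z)$. Here the constant $g_0$, the symbol $g_1$ and the derivatives of $g_1$ are all $O(e^{-\lambda t})$. The bound on $\psi_0$ then gives Eq. (30).

For the tunnel junction, Eq. (3) gives $\Gamma=\hbar\eta C^2$. This is twice the coefficient $\gamma$ of Ref. [6], whose master equation damps the momentum at the rate $2\gamma$. For one channel, Eq. (3) agrees with the weak-coupling result of Ref. [11]. Our bounds show that these coefficients remain correct far outside perturbation theory. At $N=1$ the force is not Gaussian, and the phase $\theta(x)$ sweeps through an angle of order $\hbar^{-1/2}$ during the thermal motion.

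The proof of Eqs. (28) and (29) does not use detailed balance. Each channel may have its own bias $V_n$ in a fixed compact subinterval of $(0,\infty)$. One then replaces $T\Gamma$ by $(\hbar/4\pi)\sum V_n\kappa_n\kappa_n^{\mathsf T}$, and the limiting process need not have a Gibbs state.

The order of the error in Eq. (28) cannot be improved. Take $d=1$, $W=0$ and equal $\kappa_n$. Equation (11) then gives a linear Langevin equation with force $-\mathbf J^1(v^t)$ and memory kernel $2\Gamma\int vv^r$. The one-sided Fourier transform $\tilde\gamma(\omega)$ of this kernel has real part $\Gamma|\hat v|^2$. By Eq. (8), the force has the spectrum $\Gamma|\hat v|^2\max(\hbar|\omega|,V)$.

The momentum is a decaying initial term plus a sum of $N$ independent, identically distributed terms. It therefore becomes Gaussian when $N\to\infty$ and then $t\to\infty$. Let $\mathcal Y=(\tilde\gamma-i\omega+iK/\omega)^{-1}$ be the admittance, which obeys the sum rule $\int\mathrm{Re}\,\mathcal Y\,d\omega/2\pi=\frac12$. The limiting variance satisfies

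$$\langle p^2\rangle-T=\int_{|\omega|>\nu}\frac{d\omega}{2\pi}\,(\hbar|\omega|-V)\,\mathrm{Re}\,\mathcal Y(\omega).\tag{31}$$

Choose $t_c=\hbar^2$. For $2\nu\le|\omega|\le c/t_c$, with $c$ a small constant, $\mathrm{Re}\,\mathcal Y\gtrsim\omega^{-2}$. The right side of Eq. (31) is thus at least of order $\hbar\ln(1/\hbar)$. So is the deviation of $\langle\cos p\rangle=e^{-\langle p^2\rangle/2}$ from its Gibbs value. For this cutoff, Eq. (28) is sharp up to a factor $\ln^2(1/\hbar)$.

Our bounds concern smooth observables. In that respect they are weaker than the norm estimates of Refs. [1–3] for Lindblad equations. We have also assumed scattering phases linear in $x$ and leads at zero temperature, and we have not treated the current-voltage characteristic.

In summary, the quantum-classical transition proposed in Ref. [6] holds for the underlying unitary dynamics, at all times and for any number and transparency of the channels. A biased Fermi sea in a pure state drives an anharmonic system along classical Brownian motion and into the Gibbs distribution at $eV/2$, with an error of optimal order in $\hbar$.

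---

[1] F. Hernández, D. Ranard, and C. J. Riedel, arXiv:2307.05326.

[2] J. Galkowski, Z. Huang, and M. Zworski, arXiv:2403.09345.

[3] Z. Li, arXiv:2408.16953.

[4] F. Castella, L. Erdős, F. Frommlet, and P. A. Markowich, J. Stat. Phys. **100**, 543 (2000).

[5] H. Hoel and A. Szepessy, arXiv:1906.09858.

[6] D. Mozyrsky and I. Martin, Phys. Rev. Lett. **89**, 018301 (2002); cond-mat/0203521.

[7] A. O. Caldeira and A. J. Leggett, Physica A **121**, 587 (1983).

[8] A. Yu. Smirnov, L. G. Mourokh, and N. J. M. Horing, cond-mat/0209149.

[9] A. A. Clerk and S. M. Girvin, Phys. Rev. B **70**, 121303(R) (2004).

[10] J. Wabnig, D. V. Khomitsky, J. Rammer, and A. L. Shelankov, cond-mat/0506802.

[11] S. D. Bennett, J. Maassen, and A. A. Clerk, Phys. Rev. Lett. **105**, 217206 (2010).

[12] N. Bode, S. Viola Kusminskiy, R. Egger, and F. von Oppen, arXiv:1103.4809.

[13] M. Hairer and J. C. Mattingly, Progr. Probab. **63**, 109 (2011).

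[14] A. L. Carey and S. N. M. Ruijsenaars, Acta Appl. Math. **10**, 1 (1987).

[15] F. Guinea, V. Hakim, and A. Muramatsu, Phys. Rev. B **32**, 4410 (1985).

[16] R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984).

[17] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[18] M. Zworski, *Semiclassical Analysis* (AMS, Providence, 2012), Chap. 4.

[19] G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan, in *Statistical Mechanics, Dynamical Systems and the Duke Turbulence Conference* (Duke University, Durham, 1977).
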